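\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,url}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\C{{\mathbb C}}
\def\D{{\mathbb D}}
\def\T{{\mathbb T}}
\def\N{{\mathbb N}}
\def\E{{\mathbb E}}
\def\cA{{\mathcal A}}
\def\cG{{\mathcal G}}
\def\cH{{\mathcal H}}
\def\cM{{\mathcal M}}
\def\cN{{\mathcal N}}
\def\cR{{\mathcal R}}
\def\cb{{\mathrm{cb}}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\df}[1]{{\bf #1}}

\title{Peak point algebras without normal dilations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct a polynomially convex compact set $X\subset\C^6$, every point of which is a peak point for $P(X)$, and a commuting tuple of compact operators which has $X$ as a spectral set but is not similar to any tuple with a normal dilation on $X$. Thus the dilation theorem for Dirichlet and logmodular algebras does not extend to uniform algebras with unique representing measures, even up to similarity.

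The failure cannot be seen on matrices, since every commuting tuple of matrices with spectral set $X$ is normal. As a consequence we answer a question of Hartz. There is a unital operator algebra whose norm is determined by its finite dimensional representations but which is not residually finite dimensional. The example is commutative and finitely generated.
\end{abstract}

\maketitle

\section{Introduction}

A basic problem in dilation theory is to decide for which uniform algebras every contractive representation has a normal dilation. Sz.-Nagy \cite{SN53} proved that the disc algebra has this property, and Berger, Foia\c s and Lebow extended his theorem to Dirichlet algebras, see \cite[Chapter 4]{P02}. Arveson \cite{A69,A72} showed that a representation dilates exactly when it is completely contractive. Contractivity alone is not enough for the tridisc algebra \cite{Par70}, or for the rational functions on a triply connected domain \cite{DM05,AHR08}.

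The next class after Dirichlet algebras is Hoffman's class of logmodular algebras \cite{Ho62}. Foia\c s and Suciu \cite{FS68} obtained dilations for this class under an additional inequality, and Paulsen and Raghupathi \cite{PR11} studied whether that inequality can be dropped. It was recently shown that it can \cite{Log26}.

Each character of a logmodular algebra has a unique representing measure, and Lumer \cite{L64} observed that this uniqueness is all that the associated Hardy space theory requires. It is then natural to ask whether uniqueness also suffices for the dilation theorem. The strongest form of uniqueness occurs when every character is a peak point. Cole \cite{C68} showed that there are such algebras other than $C(X)$, and Basener \cite{B73} found finitely generated examples.

A second question concerns how much of an operator algebra is visible in finite dimensions. An operator algebra is residually finite dimensional if it embeds completely isometrically into a product of matrix algebras \cite{MP10,CR19}. Hartz \cite{H23} proved that a unital operator algebra has this property if and only if its finite dimensional matrix states are dense in its matrix state space. He also proved that density in the ordinary state space is equivalent to the existence of an embedding which is completely contractive and isometric. In \cite[Section 3]{H23} he asked whether an algebra can have an embedding of the second kind without having one of the first.

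In this article one construction settles both questions. We give a finitely generated uniform algebra for which every character is a peak point, together with a contractive representation which is not completely bounded. The generators are sent to compact quasinilpotent operators, and no finite dimensional representation detects the obstruction. The following consequence of our main result, Theorem \ref{thm:main}, answers the question of Hartz.

\begin{cor}
\label{cor:Hartz}
For each $k\in\N$ there is a commutative unital operator algebra $\cA$ with six generators and the following properties. There is a unital completely contractive homomorphism from $\cA$ into a product of copies of $\C$ which is isometric on $M_k(\cA)$. However, $\cA$ is not completely boundedly isomorphic to a residually finite dimensional operator algebra.
\end{cor}

We next fix terminology and collect the facts about rational approximation that we use. The statement of Theorem \ref{thm:main} follows.

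\subsection{Notation and Definitions}

We write $\D$ for the open unit disc and $\T$ for the unit circle. A \df{representation} of a unital operator algebra $A$ is a bounded unital homomorphism $\pi:A\to B(\cH)$, where $\cH$ is a Hilbert space. We apply $\pi$ entrywise to matrices over $A$. Say $\pi$ is \df{$k$-contractive} if $\|\pi(F)\|\le\|F\|$ for all $F\in M_k(A)$. Set
\[
\|\pi\|_\cb=\sup\{\|\pi(F)\| \mid F\in M_k(A),\ \|F\|\le 1,\ k\in\N\},
\]
and say $\pi$ is \df{completely bounded} if this number is finite. See \cite{P02} for background.

\subsection{Uniform Algebras and Peak Points}

For a compact set $X\subset\C^d$, let $P(X)$ be the closure of the polynomials in $C(X)$. The set $X$ is \df{polynomially convex} if every character of $P(X)$ is evaluation at a point of $X$. A point $x\in X$ is a \df{peak point} if there is a $p\in P(X)$ with $p(x)=1$ and $|p|<1$ on $X\setminus\{x\}$. In this case the point mass is the only probability measure on $X$ which represents evaluation at $x$.

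A representation $\pi$ of $P(X)$ has a \df{normal dilation} if it is the compression to a subspace of a $*$-representation of $C(X)$. A representation which is similar to one with a normal dilation is completely bounded.

For a compact set $Y\subset\C$, let $R(Y)$ be the closure in $C(Y)$ of the rational functions with poles off $Y$. Every character of $R(Y)$ is evaluation at a point of $Y$. We say $R(Y)$ is \df{regular at} $y\in Y$ if, for each neighborhood $U$ of $y$, some $f\in R(Y)$ satisfies $f(y)=1$ and $f=0$ on $Y\setminus U$.

\subsection{Swiss Cheeses}
\label{sub:cheese}

Our plane sets have the form
\[
Y=\overline\D\setminus\bigcup_{i=1}^\infty\Delta_i,
\]
where the $\Delta_i$ are open discs, which may overlap. Put $Y_m=\overline\D\setminus\bigcup_{i\le m}\Delta_i$ and let $\Gamma_m$ be the positively oriented boundary of the interior of $Y_m$. It consists of finitely many arcs of the circles $\T,\partial\Delta_1,\dots,\partial\Delta_m$. Let $f$ be a rational function with poles off $Y$. By compactness, $f$ has no poles on $Y_m$ for large $m$, and $\|f\|_{Y_m}\to\|f\|_Y$. For such $m$ and for $b\in\D\setminus\bigcup_i\overline{\Delta_i}$, Cauchy's theorem gives
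\begin{equation}
\label{eq:Cauchy}
\int_{\Gamma_m}f(\zeta)\,d\zeta=0
\qquad\text{and}\qquad
f(b)=\frac1{2\pi i}\int_{\Gamma_m}\frac{f(\zeta)}{\zeta-b}\,d\zeta .
\end{equation}

Regularity will come from the following result of McKissick \cite{M63}. A simpler proof is in \cite{K86}.

\begin{lemma}[McKissick]
\label{lem:McK}
Let $D$ be an open disc and let $\varepsilon>0$. There are open discs $\Delta_i\subset D$ whose radii sum to less than $\varepsilon$ and which have the following property. With $U=\bigcup_i\Delta_i$, some sequence of rational functions with poles in $U$ converges uniformly on $\C\setminus U$ to a function which is zero on $\C\setminus D$ and has no zeros on $D\setminus U$.
\end{lemma}

Suppose we apply the lemma to each member of a countable family of discs which is a base for an open set $\Omega$. If a compact set $Y$ misses all of the resulting discs, then $R(Y)$ is regular at every point of $Y\cap\Omega$.

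\subsection{Main Result}

\begin{theorem}
\label{thm:main}
There is a polynomially convex compact set $X\subset\C^6$ with the following properties.
\begin{enumerate}
\item
\label{it:peak}
Every point of $X$ is a peak point for $P(X)$.
\item
\label{it:finite}
Every finite dimensional representation $\rho$ of $P(X)$ satisfies $\|\rho\|_\cb\le\|\rho\|^2$. If $\rho$ is contractive, then it is an orthogonal direct sum of point evaluations.
\item
\label{it:bad}
For each $k\in\N$ there is a $k$-contractive representation of $P(X)$ which is not completely bounded and which sends the coordinate functions to compact quasinilpotent operators.
\end{enumerate}
\end{theorem}

Corollary \ref{cor:Hartz} follows quickly.

\begin{proof}[Proof of Corollary \ref{cor:Hartz}]
Let $\pi:P(X)\to B(\cH)$ be as in item \eqref{it:bad} and set
\[
\cA=\{f\oplus\pi(f)\mid f\in P(X)\}\subset C(X)\oplus B(\cH).
\]
The map $f\oplus\pi(f)\mapsto(f(x))_{x\in X}$ is a unital completely contractive homomorphism. It is isometric on $M_k(\cA)$ because $\pi$ is $k$-contractive.

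Let $\Theta=(\rho_\lambda)_\lambda$ be any bounded homomorphism from $\cA$ into a product of matrix algebras. Restricting $\rho_\lambda$ to the range of the idempotent $\rho_\lambda(1)$ gives a finite dimensional representation of $P(X)$ of norm at most $\|\Theta\|$. Item \eqref{it:finite} therefore gives
\[
\|\Theta(F\oplus\pi(F))\|\le\|\Theta\|^3\|F\|_X
\]
for every matrix $F$ over $P(X)$. Since $\pi$ is not completely bounded, $\Theta$ has no completely bounded inverse on its range.
\end{proof}

\subsection{Guide to the Paper}

Section \ref{sec:compact} produces a Swiss cheese $K$ and dilatable representations of $R(K)$ which are supported at one peak point but are not scalar. Section \ref{sec:matrix} produces Swiss cheeses carrying $k$-contractive matrix representations of large completely bounded norm.

In Section \ref{sec:algebra} we take a product of these sets, collapse the slice over the peak point, and adjoin two functions which turn every remaining point into a peak point. Section \ref{sec:proof} shows that the tensor products of our representations extend to the new algebra and proves Theorem \ref{thm:main}.

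\section{Compact Representations Supported at a Peak Point}
\label{sec:compact}

Throughout the paper we use the functions
\[
S(z)=\exp\Big(\frac{z+1}{z-1}\Big),\qquad h(z)=(1-z)^3S(z),\qquad e_j(z)=1-\Big(\frac{1+z}2\Big)^j .
\]
With $h(1)=0$, the function $h$ belongs to the disc algebra and has no other zero in $\overline\D$. The polynomials $e_j$ are divisible by $1-z$. They are bounded by $2$ on $\overline\D$ and tend to $1$ uniformly on compact subsets of $\overline\D\setminus\{1\}$. Hence, for each fixed $N\in\N$,
\begin{equation}
\label{eq:ai}
\lim_{j\to\infty}\|e_j^NF-F\|=0
\end{equation}
whenever $F$ is continuous on a compact set and vanishes where $z=1$. Here $F$ may depend on other variables besides $z\in\overline\D$.

The goal of this section is the next proposition. Izzo \cite{I24} used the function $S$ on a Swiss cheese to obtain a closed primary ideal at a peak point which is not maximal. Lemma \ref{lem:measure} is a version of that idea.

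\begin{prop}
\label{prop:compact}
There are a compact set $K\subset\overline\D$ containing $1$ and a finite positive measure $\mu$ on $K$ with the following properties.
\begin{enumerate}
\item $R(K)$ is regular at every point of $K\setminus\{1\}$.
\item For each $\varepsilon>0$ there is a closed subspace of $L^2(\mu)$ on which the compressions of the multiplication operators define a representation $V$ of $R(K)$ such that
\[
V(h)=0,\qquad V(1-z)\text{ is compact},\qquad 0<\|V(1-z)\|<\varepsilon .
\]
\end{enumerate}
\end{prop}

We begin by constructing $K$ together with a complex measure which separates $1-z$ from the ideal generated by $h$.

\begin{lemma}
\label{lem:measure}
There are a compact set $K\subset\overline\D$ containing $1$ and a complex measure $\nu$ on $K$ such that $R(K)$ is regular at every point of $K\setminus\{1\}$ and
\[
\int hf\,d\nu=0\ \text{ for all } f\in R(K),\qquad \int(1-z)\,d\nu\ne0 .
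\]
\end{lemma}

\begin{proof}
Choose a countable base for $\C\setminus\{1\}$ consisting of discs whose closures omit $1$. The function $1/S$ is bounded on each of these closures. Applying Lemma \ref{lem:McK} to each disc with a small enough $\varepsilon$, we obtain discs $\Delta_i$ of radii $r_i$ such that
\begin{equation}
\label{eq:radii}
\sum_i r_i\Big(1+\sup_{\overline{\Delta_i}}|1/S|\Big)\le\frac14 .
\end{equation}
The set $K=\overline\D\setminus\bigcup_i\Delta_i$ contains $1$ and has the required regularity.

Let $K_m$ and $\Gamma_m$ be as in Section \ref{sub:cheese}, with $\Gamma_0=\T$. Let $\nu_m$ be the measure $(2\pi i)^{-1}S(\zeta)^{-1}d\zeta$ on $\Gamma_m$. We have $|S|=1$ on $\T\setminus\{1\}$, and $\T\cap\overline{\Delta_i}$ has length at most $2\pi r_i$. Thus \eqref{eq:radii} gives $\|\nu_m-\nu_0\|\le1/4$. Let $\nu$ be a weak-$*$ cluster point of the $\nu_m$. Then $\nu$ is carried by $\bigcap_mK_m=K$, and $\|\nu-\nu_0\|\le1/4$.

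If $f$ is rational with poles off $K$, then for large $m$ the function $hf$ is continuous on $K_m$ and \eqref{eq:Cauchy} gives
\[
\int hf\,d\nu_m=\frac1{2\pi i}\int_{\Gamma_m}(1-\zeta)^3f(\zeta)\,d\zeta=0 .
\]
So $\nu$ annihilates $hR(K)$. On the other hand, $S(z)=e^{-1}(1-2z+O(z^3))$ near $0$, whence
\[
\int(1-z)\,d\nu_0=\frac1{2\pi}\int_0^{2\pi}(e^{i\theta}-e^{2i\theta})\,\overline{S(e^{i\theta})}\,d\theta=-\frac2e .
\]
Therefore $|\int(1-z)\,d\nu|\ge 2/e-1/2>0$.
\end{proof}

The proof of Proposition \ref{prop:compact} uses two classical theorems. The first, due to Berger and Shaw \cite{BS73}, says that a rationally cyclic hyponormal operator has trace class self-commutator. The second, due to Ringrose \cite{R62}, concerns a compact quasinilpotent operator $Q$ on $\cH$. It says that for each $\varepsilon>0$ there are invariant subspaces $0=\cH_0\subset\dots\subset\cH_N=\cH$ such that the compression of $Q$ to each $\cH_j\ominus\cH_{j-1}$ has norm less than $\varepsilon$. See also \cite[Chapter 3]{D88}.

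\begin{proof}[Proof of Proposition \ref{prop:compact}]
Take $K$ and $\nu$ from Lemma \ref{lem:measure} and set $\mu=|\nu|$. Let $\cM$ and $\cN$ be the closures in $L^2(\mu)$ of $R(K)$ and $hR(K)$. Both are invariant under $R(K)$, so compression to $\cH=\cM\ominus\cN$ defines a representation $W$ of $R(K)$ with $W(h)=0$. Put $Q=W(1-z)$.

Integration against $\nu$ is continuous on $L^2(\mu)$, so $1-z\notin\cN$. Hence $QP_\cH1=P_\cH(1-z)\neq0$. A character of the closure of $W(R(K))$ determines a point of $K$ at which $h$ vanishes, and the only such point is $1$. Thus $Q$ is quasinilpotent. It is not nilpotent. Indeed, $Q^N=0$ would give $W(e_j^N)=0$ for all $j$, and then \eqref{eq:ai} with $F=1-z$ would give $Q=0$.

To see that $Q$ is compact, write multiplication by $1-z$ on $\cM=\cN\oplus\cH$ as
\[
M=\begin{pmatrix}M_0&C\\0&Q\end{pmatrix}.
\]
The operators $M$ and $M_0$ are subnormal with spectra in $1-K$, and they have rationally cyclic vectors $1$ and $h$. By the Berger--Shaw theorem their self-commutators are compact. The diagonal entries of $[M^*,M]$ are $[M_0^*,M_0]-CC^*$ and $[Q^*,Q]+C^*C$. It follows that $C$ is compact, and then that $[Q^*,Q]$ is compact. The image of $Q$ in the Calkin algebra is therefore normal and quasinilpotent, so it is zero.

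Now apply Ringrose's theorem to $Q$. Since $Q$ is not nilpotent, its compression to some $\cH_j\ominus\cH_{j-1}$ is nonzero. For $\lambda\ne0$ the operator $(\lambda-Q)^{-1}$ is a norm convergent power series in $Q$, so $\cH_j$ and $\cH_{j-1}$ are invariant under all of $W(R(K))$. The compression $V$ of $W$ to $\cH_j\ominus\cH_{j-1}$ has the stated properties.
\end{proof}

\section{Matrix Representations with Large Completely Bounded Norm}
\label{sec:matrix}

This section supplies the gap between $k$-contractivity and complete boundedness. We need the gap to occur for an algebra which is regular everywhere.

\begin{prop}
\label{prop:matrix}
Let $k\in\N$ and $C>0$. There are a compact set $L\subset\overline\D$, such that $R(L)$ is regular at every point, and a finite dimensional $k$-contractive representation $\sigma$ of $R(L)$ with $\|\sigma\|_\cb>C$.
\end{prop}

Two lemmas precede the proof. The first is the usual reduction by M\"obius transformations. The second uses anticommuting matrices, a standard way to separate norms from completely bounded norms, see \cite{P92}.

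\begin{lemma}
\label{lem:Mobius}
Let $\sigma$ be a representation of $R(L)$ and let $b\in L$. Assume $\|\sigma(G)\|\le\|G\|$ for all $G\in M_k(R(L))$ with $G(b)=0$. Then $\sigma$ is $k$-contractive.
\end{lemma}

\begin{proof}
If $a$ is a strict contraction in a unital $C^*$-algebra, then
\[
\varphi_a(x)=(1-aa^*)^{-1/2}(x-a)(1-a^*x)^{-1}(1-a^*a)^{1/2}
\]
is a bijection of the open unit ball with inverse $\varphi_{-a}$. Let $F\in M_k(R(L))$ satisfy $\|F\|<1$ and put $a=F(b)\in M_k$. Then $G=\varphi_a(F)$ lies in $M_k(R(L))$, vanishes at $b$, and has norm less than $1$. Hence $\|\sigma(G)\|<1$, and so $\sigma(F)=\varphi_{-a\otimes I}(\sigma(G))$ has norm less than $1$.
\end{proof}

\begin{lemma}
\label{lem:idempotents}
For each $n\in\N$ there are matrices $E_1,\dots,E_n$ with $E_iE_j=\delta_{ij}E_j$ and unitary matrices $U_1,\dots,U_n$ with the following properties.
\begin{enumerate}
\item $\|\sum_j\alpha_jE_j\|\le5\sqrt n\max_j|\alpha_j|$ for all scalars $\alpha_j$.
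\item $\|\sum_jA_j\otimes E_j\|\ge n/2$ whenever $\|A_j-U_j\|\le1/2$ for all $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $B_1,\dots,B_n\in M_q$ be pairwise anticommuting self-adjoint unitaries, and let $U_j$ be the entrywise conjugate of $B_j$. Let $v_0,\dots,v_{n+1}$ be the standard basis of $\C^{n+2}$ and define
\[
E_j=(v_j\otimes I+v_{n+1}\otimes B_j)\big((v_j+v_0)^*\otimes I\big).
\]
Since $((v_i+v_0)^*\otimes I)(v_j\otimes I+v_{n+1}\otimes B_j)=\delta_{ij}I$, we have $E_iE_j=\delta_{ij}E_j$.

Suppose $|\alpha_j|\le1$. The matrix $\sum_j\alpha_jE_j$ is the sum of a diagonal matrix of norm at most $1$, a block row and a block column of norm at most $\sqrt n$ each, and the corner entry $x=\sum_j\alpha_jB_j$. As $x^*x+xx^*=2\sum_j|\alpha_j|^2I$, we have $\|x\|\le\sqrt{2n}$. This proves the first claim.

The $(n+1,0)$ entry of $\sum_jA_j\otimes E_j$ is $\sum_jA_j\otimes B_j$. If $(\xi_l)$ is the standard basis of $\C^q$, then each $U_j\otimes B_j$ fixes $\sum_l\xi_l\otimes\xi_l$. Thus $\|\sum_jU_j\otimes B_j\|=n$, and the second claim follows from the triangle inequality.
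\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:matrix}]
Fix $n\in\N$ and set
\[
t=\frac1{80k\sqrt n},\qquad \eta=\frac t{20n^2},\qquad c_j=10nj\eta\quad(j=0,\dots,n).
\]
Apply Lemma \ref{lem:McK} to a countable base of discs for $\C$ to obtain discs $\Delta_i$ whose radii satisfy $\sum_ir_i<t\eta^2$. For $j=1,\dots,n$ let $D_j$ be the open disc with center $c_j$ and radius $t\eta$. Define
\[
L=\overline\D\setminus\Big(\bigcup_{j=1}^nD_j\cup\bigcup_i\Delta_i\Big).
\]
Then $R(L)$ is regular at every point.

We first choose points of $L$ near the $c_j$. Consider
\[
N(b)=\sum_i\frac1{2\pi}\int_{\partial\Delta_i}\frac{|d\zeta|}{|\zeta-b|}.
\]
The area integral of $|\zeta-b|^{-1}$ over $b\in\D$ is at most $2\pi$. So the integral of $N$ over $\D$ is less than $2\pi t\eta^2$. The annulus $\eta<|b-c_j|<2\eta$ has area $3\pi\eta^2$, so for each $j=0,\dots,n$ it contains a point $b_j$ with $N(b_j)<t$. Note that $|b_j|\le t$. Since $N\ge1/2$ on every $\overline{\Delta_i}$, the points $b_j$ lie outside the closures of all the deleted discs.

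We claim that
\begin{equation}
\label{eq:close}
|f(b_j)-f(b_0)|\le16t\|f\|_L\qquad\text{for all } f\in R(L).
\end{equation}
By \eqref{eq:Cauchy} it is enough to bound the sum, over $\T$ and the boundaries $\gamma$ of all deleted discs, of
\[
\frac1{2\pi}\int_\gamma\Big|\frac1{\zeta-b_j}-\frac1{\zeta-b_0}\Big|\,|d\zeta| .
\]
The unit circle contributes at most $2t/(1-t)^2\le8t$. The circles $\partial\Delta_i$ contribute at most $N(b_j)+N(b_0)\le2t$. Finally, for each $l=0,\dots,n$,
\[
\sum_{i=1}^n\frac1{2\pi}\int_{\partial D_i}\frac{|d\zeta|}{|\zeta-b_l|}\le\frac t{1-t}+\frac{nt}{10n-3}\le3t,
\]
so the circles $\partial D_i$ contribute at most $6t$. This proves \eqref{eq:close}.

Let $E_j$ and $U_j$ be as in Lemma \ref{lem:idempotents} and define the representation
\[
\sigma(f)=f(b_0)I+\sum_{j=1}^n\big(f(b_j)-f(b_0)\big)E_j .
\]
If $f(b_0)=0$, then $\|\sigma(f)\|\le80\sqrt n\,t\|f\|=\|f\|/k$. The norm of a $k\times k$ operator matrix is at most $k$ times the largest norm of an entry. Hence Lemma \ref{lem:Mobius} shows that $\sigma$ is $k$-contractive.

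To estimate $\|\sigma\|_\cb$, set
\[
f_j(u)=t\,\frac{b_j-c_j}{u-c_j}\qquad\text{and}\qquad F=\sum_{j=1}^nf_jU_j .
\]
On $L$ we have $|f_j|\le2$. A point $u$ is at distance less than $5n\eta$ from at most one $c_j$, and $|f_j(u)|\le2t/(5n)$ for all the other $j$. Thus $\|F\|_L\le3$. Moreover $f_j(b_j)=t$, while $|f_j(b_l)|\le2t/(10n-2)\le t/(4n)$ for $l\neq j$. Consequently
\[
\|F(b_j)-F(b_0)-tU_j\|\le t/2\qquad(j=1,\dots,n).
\]
Lemma \ref{lem:idempotents} gives $\|\sigma(F)\|\ge tn/2$. Therefore $\|\sigma\|_\cb\ge tn/6=\sqrt n/(480k)$, which exceeds $C$ for large $n$.
\end{proof}

\section{An Algebra for which Every Character is a Peak Point}
\label{sec:algebra}

We now build the set $X$. Let $K$ be as in Proposition \ref{prop:compact}. In this section $L\subset\overline\D$ is any compact set such that $R(L)$ is regular at every point. We work on
\[
Z=K\times L\times\T,
\]
with coordinates $(z,u,\zeta)$. Let $\cR$ be the closed span of the functions $f(z)g(u)$ with $f\in R(K)$ and $g\in R(L)$. Its characters are the evaluations at points of $K\times L$. Let $J$ be the closure of $(1-z)\cR$. By \eqref{eq:ai}, $J$ consists of all functions in $\cR$ which vanish where $z=1$.

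Define
\[
r(z,u)=(1-\re z)\,e^{-|z|^2-|u|^2},\qquad w_1=\zeta\,r(z,u),\qquad w_2=\overline\zeta\,\frac{h(z)}{r(z,u)},
\]
with $w_2=0$ where $z=1$. Since $|1-z|^2\le2(1-\re z)$ on $\overline\D$, we have $|w_2|\le2e^2|1-z|$. Thus $w_1$ and $w_2$ are continuous on $Z$, both vanish where $z=1$, and
\[
w_1w_2=h\in J .
\]
It follows that the finite sums
\begin{equation}
\label{eq:sums}
F=F_0+\sum_{j\ge1}\big(w_1^jF_j+w_2^jF_{-j}\big),\qquad F_0\in\C+J,\quad F_{\pm j}\in\cR,
\end{equation}
form an algebra. Let $A$ be its closure in $C(Z)$.

Placing circles over a Swiss cheese in order to create peak points is Basener's method \cite{B73}. He adjoins a function and its reciprocal. We instead require that the product of the two new functions be $h$, which our representations annihilate. A similar restriction to an ideal is used with Cole's root extensions in \cite{GI23}.

\begin{prop}
\label{prop:algebra}
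There is a continuous map $\Phi=(\Phi_1,\dots,\Phi_6):Z\to\C^6$, with $\Phi_1,\dots,\Phi_4\in J$ and $(\Phi_5,\Phi_6)=(w_1,w_2)$, such that $X=\Phi(Z)$ has the following properties.
\begin{enumerate}
\item
\label{it:gen}
The map $f\mapsto f\circ\Phi$ is a completely isometric isomorphism of $P(X)$ onto $A$.
\item
\label{it:pc}
$X$ is polynomially convex.
\item
\label{it:pp}
Every point of $X$ is a peak point for $P(X)$.
\end{enumerate}
\end{prop}

We need the known fact that $R(Y)$ has two generators \cite{Ro61}. We include a proof since it is short.

\begin{lemma}
\label{lem:twogen}
For each compact $Y\subset\C$ there is a $g\in R(Y)$ such that $\C[z,g]$ is dense in $R(Y)$.
\end{lemma}

\begin{proof}
For $a\notin Y$ and $m\in\N$, let $O_{a,m}$ be the set of $g\in R(Y)$ for which the distance from $(z-a)^{-1}$ to $\C[z,g]$ is less than $1/m$. This set is open. If $g=p/q$ is in lowest terms, then $\alpha p+\beta q=1$ for some polynomials $\alpha,\beta$, so $1/q\in\C[z,g]$. Hence $O_{a,m}$ contains every rational function with poles off $Y$ which has a pole at $a$, and so it is dense. By Baire's theorem some $g$ lies in $O_{a,m}$ for all $m$ and all $a$ in a countable dense subset of $\C\setminus Y$. This $g$ has the required property.
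\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:algebra}]
Choose $g_1\in R(K)$ and $g_2\in R(L)$ as in Lemma \ref{lem:twogen}, with $g_1(1)=0$. Set
\[
\Phi=\big(1-z,\ g_1(z),\ (1-z)u,\ (1-z)g_2(u),\ w_1,\ w_2\big).
\]
This map sends the set where $z=1$ to the origin and is injective on the rest of $Z$.

Let $A'\subset A$ be the closed unital algebra generated by the components of $\Phi$. It contains $R(K)$. If $q$ is a polynomial of degree at most $N$, then $A'$ contains $(1-z)^Nq(u,g_2(u))$. So for $f\in R(K)$ it contains $e_j^N(1-z)f(z)q(u,g_2(u))$. Letting $j\to\infty$ and using \eqref{eq:ai} shows that $J\subset A'$. For $F\in\cR$ and $m\ge1$, the function $w_i^mF$ is the limit of the functions $w_i^me_jF\in A'$. Thus $A'=A$, which proves item \eqref{it:gen}.

For item \eqref{it:pc} we show that each character $\chi$ of $A$ is evaluation at a point of $Z$. First suppose $\chi(z)=1$. Then $\chi(e_j)=0$ for all $j$, so \eqref{eq:ai} shows that $\chi$ annihilates every $\Phi_i$. Hence $\chi$ is evaluation at any point with $z=1$.

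Now suppose $\chi(z)\ne1$. The formula $F\mapsto\chi((1-z)F)/\chi(1-z)$ defines a character of $\cR$ which agrees with $\chi$ on $J$. It is evaluation at some $(a,b)\in K\times L$ with $a\ne1$. Let $U$ be a neighborhood of $(a,b)$. By regularity there is an $F\in J$ with $F(a,b)=1$ and $F=0$ off $U$. The moduli $|w_i|$ depend only on $(z,u)$, and for every $m$,
\[
|\chi(w_i)|^m=|\chi(Fw_i^m)|\le\|F\|\,\sup_U|w_i|^m .
\]
Taking $m$th roots, letting $m\to\infty$, and then shrinking $U$ gives
\[
|\chi(w_1)|\le r(a,b),\qquad|\chi(w_2)|\le|h(a)|/r(a,b).
\]
Since $\chi(w_1)\chi(w_2)=h(a)\neq0$, both inequalities are equalities. So $\zeta_0=\chi(w_1)/r(a,b)$ lies in $\T$, and $\chi$ agrees with evaluation at $(a,b,\zeta_0)$ on the generators.

It remains to prove item \eqref{it:pp}. The function $(1+z)/2$ peaks at the origin of $X$. Consider a point $(a,b,\zeta_0)\in Z$ with $a\ne1$. The function $\log r$ is smooth and strictly concave on the half space $\re z<1$ of $\C^2$, which contains $(K\setminus\{1\})\times L$. Let $\ell$ be the complex linear form on $\C^2$ whose real part is minus the differential of $\log r$ at $(a,b)$. Then $\log r+\re\ell$ has a strict global maximum at $(a,b)$. Since $e^\ell\in\cR$, the function
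\[
G=\frac{w_1e^{\ell}}{\zeta_0\,r(a,b)\,e^{\ell(a,b)}}
\]
belongs to $A$. It equals $\zeta/\zeta_0$ on the circle over $(a,b)$ and has modulus less than $1$ elsewhere on $Z$. Therefore $(1+G)/2$ peaks at $(a,b,\zeta_0)$.
\end{proof}

\section{Representations of the Peak Point Algebra}
\label{sec:proof}

Two more lemmas are needed for the main theorem. The first describes finite dimensional representations in the presence of peak points. The second carries representations of $\cR$ over to $A$.

\begin{lemma}
\label{lem:finite}
Let $X\subset\C^d$ be polynomially convex and assume each point of $X$ is a peak point for $P(X)$. Then every representation $\rho:P(X)\to M_N$ satisfies $\|\rho\|_\cb\le\|\rho\|^2$. If $\|\rho\|=1$, then $\rho$ is an orthogonal direct sum of point evaluations.
\end{lemma}

\begin{proof}
The algebra $\rho(P(X))$ is commutative and finite dimensional, and its characters come from points of $X$. So there are distinct points $x_1,\dots,x_s\in X$ and mutually annihilating idempotents $Q_1,\dots,Q_s$ in this algebra, with sum $I$, such that $(\rho(f)-f(x_i))^NQ_i=0$ for all $f$. Let $p_i$ peak at $x_i$. If $f(x_i)=0$, then $(1-p_i^m)^Nf\to f$ as $m\to\infty$, while $\rho(1-p_i^m)^NQ_i=0$. Hence $\rho(f)Q_i=0$. This shows
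\[
\rho(f)=\sum_if(x_i)Q_i\qquad\text{for all } f\in P(X).
\]

Let $\lambda\in\T^s$ and put $Q_\lambda=\sum_i\lambda_iQ_i$. As $m\to\infty$, the functions $\sum_i\lambda_ip_i^m$ tend to $\lambda_i$ at $x_i$, and their norms tend to $1$. So $Q_\lambda$ and its inverse $Q_{\overline\lambda}$ have norm at most $\|\rho\|$. Averaging $Q_\lambda^*Q_\lambda$ over $\T^s$ gives
\[
\|\rho\|^{-2}I\le\sum_iQ_i^*Q_i\le\|\rho\|^2I .
\]
For a matrix $F$ over $P(X)$ and a vector $\xi$, it follows that
\[
\|\rho(F)\xi\|^2\le\|\rho\|^2\sum_i\|(F(x_i)\otimes Q_i)\xi\|^2\le\|\rho\|^4\|F\|^2\|\xi\|^2 .
\]
If $\|\rho\|=1$, then the $Q_i$ are contractive idempotents, hence orthogonal projections.
\end{proof}

For $F\in A$ define
\[
(\E F)(z,u)=\frac1{2\pi}\int_0^{2\pi}F(z,u,e^{i\theta})\,d\theta .
\]
If $F$ is as in \eqref{eq:sums}, then $\E F=F_0$. Thus $\E$ is a completely contractive projection of $A$ onto $\C+J$.

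\begin{lemma}
\label{lem:extend}
Let $\psi$ be a $k$-contractive representation of $\cR$ with $\psi(h)=0$. Then $\psi\circ\E$ is a $k$-contractive representation of $A$.
\end{lemma}

\begin{proof}
Only multiplicativity needs to be checked. For $F$ and $G$ of the form \eqref{eq:sums},
\[
\E(FG)=F_0G_0+\sum_{j\ge1}h^j\big(F_jG_{-j}+F_{-j}G_j\big).
\]
Applying $\psi$ gives $\psi(\E(FG))=\psi(\E F)\psi(\E G)$. The general case follows by continuity.
\end{proof}

We can now prove the main result.

\begin{proof}[Proof of Theorem \ref{thm:main}]
For each $m\in\N$, let $V_m$ be a representation of $R(K)$ given by Proposition \ref{prop:compact} with $\varepsilon=1/m$, and put $\delta_m=\|V_m(1-z)\|>0$. By Proposition \ref{prop:matrix} there are a compact set $L_m$, with $R(L_m)$ regular at every point, and an $m$-contractive representation $\sigma_m$ of $R(L_m)$ on a finite dimensional space $\cG_m$ with $\|\sigma_m\|_\cb>m/\delta_m$. Choose a matrix $F_m$ over $R(L_m)$ with
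\[
\|F_m\|\le1\qquad\text{and}\qquad\|\sigma_m(F_m)\|\ge m/\delta_m .
\]

After an affine change of variable we may assume that $L_m$ lies in the closed disc with center $2^{-m}$ and radius $2^{-m-2}$. These discs are disjoint. Set $L=\{0\}\cup\bigcup_mL_m$. By Runge's theorem, a function in $R(L_m)$, extended by zero, belongs to $R(L)$. In particular the indicator function of $\{0\}\cup\bigcup_{j>m}L_j$ belongs to $R(L)$. It follows that $R(L)$ is regular at every point, including $0$. We regard $F_m$ as a matrix over $R(L)$, and we regard $\sigma_m$ as a representation of $R(L)$ by restriction of functions.

Let $A$, $\Phi$ and $X$ be obtained from $K$ and $L$ as in Section \ref{sec:algebra}. Proposition \ref{prop:algebra} and Lemma \ref{lem:finite} show that $X$ is polynomially convex and that items \eqref{it:peak} and \eqref{it:finite} hold. We identify $P(X)$ with $A$ and turn to item \eqref{it:bad}.

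Define a homomorphism $\psi_m$ on the algebraic tensor product of $R(K)$ and $R(L)$ by
\[
\psi_m\big(f(z)g(u)\big)=V_m(f)\otimes\sigma_m(g).
\]
Let $G$ be an $m\times m$ matrix over this tensor product. Then $\psi_m(G)$ is a compression of multiplication by the function $z\mapsto\sigma_m(G(z,\cdot))$ on $L^2(\mu;\C^m\otimes\cG_m)$. Hence
\[
\|\psi_m(G)\|\le\sup_{z\in K}\|\sigma_m(G(z,\cdot))\|\le\|G\|_{K\times L}.
\]
So $\psi_m$ extends to an $m$-contractive representation of $\cR$, and $\psi_m(h)=0$. Given $k$, Lemma \ref{lem:extend} shows that
\[
\pi=\bigoplus_{m\ge k}\psi_m\circ\E
\]
is a $k$-contractive representation of $A$.

The matrix $G_m=(1-z)F_m(u)$ has entries in $J$ and norm at most $2$. For $m\ge k$,
\[
\|\pi(G_m)\|\ge\|V_m(1-z)\otimes\sigma_m(F_m)\|\ge m .
\]
Therefore $\pi$ is not completely bounded.

For $F\in\cR$, the operator $\psi_m((1-z)F)=(V_m(1-z)\otimes I_{\cG_m})\psi_m(F)$ is compact and has norm at most $\|F\|/m$. Thus $\pi(J)$ consists of compact operators. Also $\pi(w_1)=\pi(w_2)=0$, so every $\pi(\Phi_i)$ is compact. Finally, a character of the closure of $\pi(A)$ determines a point of $X$ at which $h$ vanishes, and the origin is the only such point. Hence every $\pi(\Phi_i)$ is quasinilpotent.
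\end{proof}

\begin{remark}
Let $T=(\pi(\Phi_1),\dots,\pi(\Phi_6))$. The compression of $T$ to any finite dimensional semi-invariant subspace is zero. Indeed, the compressed representation is contractive, so it is a direct sum of point evaluations, and it annihilates $h$. Thus $T$ has no nonzero finite dimensional subquotient, although it is built from the matrix representations $\sigma_m$.
\end{remark}

\begin{thebibliography}{AHR08}

\bibitem[AHR08]{AHR08} J. Agler, J. Harland, B.J. Raphael:
{\it Classical function theory, operator dilation theory, and machine computation on multiply-connected domains}, Mem. Amer. Math. Soc. {\bf 191} (2008), no. 892.

\bibitem[A69]{A69} W. Arveson:
{\it Subalgebras of $C^*$-algebras}, Acta Math. {\bf 123} (1969) 141--224.

\bibitem[A72]{A72} W. Arveson:
{\it Subalgebras of $C^*$-algebras, II}, Acta Math. {\bf 128} (1972) 271--308.

\bibitem[B73]{B73} R.F. Basener:
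{\it On rationally convex hulls}, Trans. Amer. Math. Soc. {\bf 182} (1973) 353--381.

\bibitem[BS73]{BS73} C.A. Berger, B.I. Shaw:
{\it Selfcommutators of multicyclic hyponormal operators are always trace class}, Bull. Amer. Math. Soc. {\bf 79} (1973) 1193--1199.

\bibitem[CR19]{CR19} R. Clou\^atre, C. Ramsey:
{\it Residually finite-dimensional operator algebras}, J. Funct. Anal. {\bf 277} (2019) 2572--2616.

\bibitem[C68]{C68} B.J. Cole:
{\it One-point parts and the peak point conjecture}, Ph.D. thesis, Yale University, 1968.

\bibitem[D88]{D88} K.R. Davidson:
{\it Nest algebras}, Pitman Res. Notes Math. Ser. {\bf 191}, Longman, 1988.

\bibitem[DM05]{DM05} M.A. Dritschel, S. McCullough:
{\it The failure of rational dilation on a triply connected domain}, J. Amer. Math. Soc. {\bf 18} (2005) 873--918.

\bibitem[FS68]{FS68} C. Foia\c s, I. Suciu:
{\it On operator representation of logmodular algebras}, Bull. Acad. Polon. Sci. S\'er. Sci. Math. Astronom. Phys. {\bf 16} (1968) 505--509.

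\bibitem[GI23]{GI23} S.N. Ghosh, A.J. Izzo:
{\it One-point Gleason parts and point derivations in uniform algebras}, Studia Math. {\bf 270} (2023).

\bibitem[H23]{H23} M. Hartz:
{\it Finite dimensional approximations in operator algebras}, J. Funct. Anal. {\bf 285} (2023), arXiv:2211.15548.

\bibitem[Ho62]{Ho62} K. Hoffman:
{\it Analytic functions and logmodular Banach algebras}, Acta Math. {\bf 108} (1962) 271--317.

\bibitem[I24]{I24} A.J. Izzo:
{\it A normal uniform algebra that fails to be strongly regular at a peak point}, Pacific J. Math. {\bf 331} (2024).

\bibitem[K86]{K86} T.W. K\"orner:
{\it A cheaper Swiss cheese}, Studia Math. {\bf 83} (1986) 33--36.

\bibitem[Log26]{Log26}
{\it Contractive representations of commutative logmodular algebras are completely contractive}, preprint (2026), arXiv:2612.25506.

\bibitem[L64]{L64} G. Lumer:
{\it Analytic functions and Dirichlet problem}, Bull. Amer. Math. Soc. {\bf 70} (1964) 98--104.

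\bibitem[M63]{M63} R. McKissick:
{\it A nontrivial normal sup norm algebra}, Bull. Amer. Math. Soc. {\bf 69} (1963) 391--395.

\bibitem[MP10]{MP10} M. Mittal, V.I. Paulsen:
{\it Operator algebras of functions}, J. Funct. Anal. {\bf 258} (2010) 3195--3225.

\bibitem[Par70]{Par70} S. Parrott:
{\it Unitary dilations for commuting contractions}, Pacific J. Math. {\bf 34} (1970) 481--490.

\bibitem[P92]{P92} V.I. Paulsen:
{\it Representations of function algebras, abstract operator spaces, and Banach space geometry}, J. Funct. Anal. {\bf 109} (1992) 113--129.

\bibitem[P02]{P02} V.I. Paulsen:
{\it Completely bounded maps and operator algebras}, Cambridge University Press, 2002.

\bibitem[PR11]{PR11} V.I. Paulsen, M. Raghupathi:
{\it Representations of logmodular algebras}, Trans. Amer. Math. Soc. {\bf 363} (2011) 2627--2640.

\bibitem[R62]{R62} J.R. Ringrose:
{\it Super-diagonal forms for compact linear operators}, Proc. London Math. Soc. (3) {\bf 12} (1962) 367--384.

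\bibitem[Ro61]{Ro61} H. Rossi:
{\it Holomorphically convex sets in several complex variables}, Ann. of Math. (2) {\bf 74} (1961) 470--493.

\bibitem[SN53]{SN53} B. Sz.-Nagy:
{\it Sur les contractions de l'espace de Hilbert}, Acta Sci. Math. (Szeged) {\bf 15} (1953) 87--92.

\end{thebibliography}

\end{document}
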